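\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hp}{\widehat{\pi}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hS}{\widehat{\Sigma}}

\begin{document}

\title{Homology spheres as branched covers with prescribed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link in $S^3$ colored by a permutation group $G$ determines a branched cover. By the theorem of Hilden, Hirsch and Montesinos, every closed oriented $3$-manifold arises when $G=S_3$. We study all primitive non-cyclic groups $G$. Under mild conditions on the colors, we show that whether a homology sphere arises depends only on its finite type invariants of bounded degree. Suppose that some two elements of $G$ have exactly one common fixed point, as happens in every doubly transitive group. Then there is no obstruction beyond homology: if one homology sphere arises, so do all the others, including $S^3$. The proof uses surgeries in the kernel of the coloring which take effect on a single sheet of the cover.
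\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every closed oriented $3$-manifold is the irregular $3$-fold cover of $S^3$ branched along some $3$-colored knot \cite{Hil,Hir,Mon}. It is natural to ask what remains of this theorem when the group $S_3$ is replaced by another one.

Let $G$ be a transitive permutation group of degree $n$. A \textit{$G$-colored link} is an oriented link $L\subset S^3$ with a surjection $\rho:\pi_1(S^3-L)\to G$ which kills no meridian. It determines an $n$-fold cover $M\to S^3$ branched along $L$. The \textit{type} of the link, and of the cover, is the list of the conjugacy classes in $G$ of the meridians, one class for each component. The elements of these classes are the \textit{colors}. We assume throughout that $G$ is primitive, which means that the cover does not factor through a smaller one. We also assume that $G$ is not cyclic. Cyclic covers have a symmetry, and for this reason some homology spheres are not double covers \cite{My}.

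The surgery description of colored knots gives a way to compute these covers. For dihedral groups it was begun by D.~Moskovich \cite{Mos}. R.~Litherland and S.~Wallace \cite{LW} used bordism to bound by $2p$ the number of $p$-colored knots up to surgery in the kernel of the coloring. A.~Kricker and Moskovich \cite{KM} showed that the number is $p$, and obtained surgery presentations of the covers. Some other metabelian groups are treated in \cite{Mos2}. These results lead from a colored knot to its cover. In the opposite direction there are homological obstructions: V.~Chumillas and J.~Montesinos \cite{CM} used them to show that the theorem above fails for dihedral covers of prime degree $p>3$. Our aim is to show that, for homology spheres, little else can go wrong.

\begin{definition}
A type is \textit{admissible} if
\begin{itemize}
\item[(A1)] the stabilizer of a point is generated by the powers of colors that it contains;
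\item[(A2)] the cycle lengths of each color have greatest common divisor $1$;
\item[(A3)] some color has a fixed point.
\end{itemize}
\end{definition}

Condition (A1) is automatic when the cover is $S^3$, and (A2) is automatic when it is a homology sphere (Lemma \ref{lem:auto}).

Our result is stated in terms of the $Y_k$-equivalence of Goussarov and Habiro, recalled in Section \ref{sec:Yk}. All homology spheres are $Y_1$-equivalent. Two of them are $Y_2$-equivalent when they have the same Rokhlin invariant, and $Y_k$-equivalent when they have the same finite type invariants of degree less than $k$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $G$ be a primitive non-cyclic group of degree $n$. Let $d\ge2$ be such that some $d$ elements of $G$ have exactly one common fixed point. Suppose that $M$ is a cover of an admissible type. Then $M'$ is a cover of the same type in each of the following cases.
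\begin{itemize}
\item[(a)] $M$ is a homology sphere and $M'$ is $Y_{2d-3}$-equivalent to $M$.
\item[(b)] $M'=M\# W$, where $W$ is $Y_{2d-2}$-equivalent to $S^3$.
\item[(c)] $H_1(M;\Z_n)=0$ and $M'$ is $Y_k$-equivalent to $M$, where $k=\max(2,n-3)$.
\end{itemize}
\end{thm}

Such a $d$ always exists, because a point stabilizer fixes only one point. We may take $d=2$ if the stabilizer is generated by two elements, or if some element of $G$ has exactly one fixed point. The latter holds for Frobenius groups. It also holds for doubly transitive groups, since by Burnside's theorem a non-linear irreducible character has a zero. For every almost simple group we may take $d=6$, since its maximal subgroups are generated by six elements \cite{BLS}.

\begin{cor}\label{cor:all}
Suppose that we may take $d=2$, and fix a type in which some color has a fixed point. The following are equivalent.
\begin{itemize}
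\item[(i)] $S^3$ is a cover of this type.
\item[(ii)] Condition \textup{(A1)} holds and some homology sphere is a cover of this type.
\item[(iii)] Every homology sphere is a cover of this type.
\end{itemize}
\end{cor}

Finding the monodromy groups of covers $S^3\to S^3$ is the three-dimensional form of the genus zero problem of Guralnick and Thompson \cite{GT}. For these groups and types, the corollary reduces it to a question about first homology. It also turns each self-cover of $S^3$ of such a type into a Hilden--Hirsch--Montesinos theorem for homology spheres. For instance, every homology sphere is a $23$-fold cover of $S^3$ whose monodromy group is the Mathieu group $M_{23}$ (Example \ref{ex:poly}). The next statement needs no cover to start from.

\begin{cor}\label{cor:stable}
For every primitive non-cyclic group $G$ there is an integer $b$ with the following property. For each homology sphere $W$ there is a homology sphere $W'$ such that $W\# W'\# b(S^1\times S^2)$ is the cover of a $G$-colored link. If we may take $d=2$, then $W'$ may be chosen to be $S^3$ or the Poincar\'e sphere.
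\end{cor}

We do not determine which groups satisfy the homological condition (ii), and it can fail (Example \ref{ex:A4}). Nor do we know whether finite type invariants give actual obstructions for groups which need $d\ge3$.

The difficulty in the proof is that one surgery in the base lifts to $n$ surgeries in the cover. We overcome it in four steps. Step 1 is to express $Y_k$-equivalence by \textit{twists}, which are regluings along a surface that become trivial when any one of $r$ boundary circles is capped off. Step 2 is to realize a twist with $r\ge n-1$ exactly, by spending one circle to cancel each unwanted lift. Step 3 is to realize a twist with $r\ge 2d-1$ up to twists with larger $r$. After finitely many repetitions the error falls under Step 2. Step 4 is to change the Rokhlin invariant.

The calculus of twists is a variant of the clasper calculus of \cite{Gou,Hab,GGP}. Lifting claspers to cyclic covers appears in the work of Garoufalidis and Kricker \cite{GK}. Section \ref{sec:links} adapts Goursat's lemma and the familiar commutator argument for subdirect products, and Step 3 uses Vassiliev's alternating sums.

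Section \ref{sec:links} compares the lifts of a loop to different sheets. Section \ref{sec:twists} carries out Step 1. Section \ref{sec:proof} contains the other steps, the proof of the Main Theorem, and examples.

\section{Colored links}\label{sec:links}

\subsection{Definitions}

All $3$-manifolds are connected and oriented, and homology spheres are integral. Let $G$ act on $\Omega=\{0,\dots,n-1\}$, with stabilizers $G_i$. Since $G$ is primitive and not cyclic, $n\ge3$, the group $G_i$ fixes only $i$, and any two of the $G_i$ generate $G$. By Jordan's theorem, $G$ contains an element without fixed points.

Let $(L,\rho)$ be a $G$-colored link with cover $f:M\to S^3$. Write $X=S^3-L$ and $\pi=\pi_1(X,x)$. Let $x_i$ be the lifts of $x$, and put $\Pi_i=\rho^{-1}(G_i)$. Lifting loops gives a surjection $\Pi_i\to\pi_1(M,x_i)$. Its kernel $B_i$ is generated by the powers of meridians which lie in $\Pi_i$. Here every conjugate of a meridian is called a meridian.

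\begin{lem}\label{lem:auto}
If $M=S^3$ then \textup{(A1)} holds. If $M$ is a homology sphere then \textup{(A2)} holds.
\end{lem}

\begin{proof}
In the first case $B_i=\Pi_i$. In the second, suppose that $e$ divides all cycle lengths of the color of some component. The linking number with that component gives a surjection $\pi\to\Z_e$ which kills every $B_i$. As $H_1(M)=0$, it kills every $\Pi_i$. These subgroups generate $\pi$, so $e=1$.
\end{proof}

\subsection{Lifting framed loops}

For a $3$-manifold $Y$, let $\hp(Y)$ be the fundamental group of its bundle of positive frames. It is a central extension of $\pi_1(Y)$ by a group $\langle z\rangle$ of order two. A spin structure is a homomorphism $\hp(Y)\to\Z_2$ which is non-trivial on $z$. We call the elements of its kernel \textit{even}, and the others \textit{odd}. Let $P(Y)$ be the largest perfect subgroup of $\pi_1(Y)$; it is normal. The even elements lying over $P(Y)$ form a perfect group $\widehat P(Y)$, which does not depend on the spin structure.

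From now on the type is admissible. Let $\hN$ be the kernel of $\hp(X)\to G$. An element $w\in\hN$ has lifts $w^{(i)}\in\hp(M,x_i)$.

\begin{lem}\label{lem:pairs}
The map $w\mapsto w^{(i)}$ is onto. For $j\ne i$, the group
$$K_{ij}=\{w^{(i)}: w\in\hN,\ w^{(j)}=1\}$$
contains the commutator subgroup of $\hp(M,x_i)$. If $H_1(M;\Z_n)=0$, then $M$ has a spin structure for which every $K_{ij}$ contains all the even elements.
\end{lem}

\begin{proof}
Let $\widehat\Pi_i\subset\hp(X)$ be the preimage of $\Pi_i$, and let $\hB_i$ be the kernel of the surjection $\widehat\Pi_i\to\hp(M,x_i)$. Then $\hB_i$ projects onto $B_i$, so $\widehat\Pi_i=\hN\hB_i$ by (A1). This gives the first claim.

Put $A=(\hN\cap\hB_i)(\hN\cap\hB_j)$, so that
$$Q:=\hN/A\cong\hp(M,x_i)/K_{ij}.$$
Both $[\hB_i,\hN]$ and $[\hB_j,\hN]$ lie in $A$. Hence $A$ is normalized by $\widehat\Pi_i$ and $\widehat\Pi_j$, which generate $\hp(X)$. The centralizer of $Q$ in $\hp(X)$ is then normal. It contains $z$ and $\hB_i$, and therefore every $\hB_l$. So it contains $m^e$ whenever $m$ is a framed meridian and $e$ is a cycle length of its color. By (A2) it contains $m$, so it is all of $\hp(X)$. Thus $Q$ is central in $\hp(X)/A$, and the second claim follows.

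The group $\overline Q=Q/\langle z\rangle$ is a quotient of $H_1(M)$. Consider the transfer $\pi\to\overline Q$ of the homomorphism $\Pi_i\to\pi_1(M,x_i)\to\overline Q$. Its value on a meridian is a product of images of elements of $B_i$, so the transfer is trivial. On $\ker\rho$ it is the $n$th power of the projection to $\overline Q$, by centrality. Hence the exponent of $\overline Q$ divides $n$.

If $H_1(M;\Z_n)=0$, it follows that $Q$ is generated by $z$. If $Q$ is trivial for all pairs $i,j$, any spin structure will do. Otherwise, for some pair the map $\sigma:\hp(M,x_i)\to Q\cong\Z_2$ is a spin structure. Since $Q$ is central, $\sigma(w^{(l)})$ is independent of $l$. So $K_{ij}\subset\ker\sigma$ for every pair, and equality holds because $K_{ij}$ has index at most two.
\end{proof}

\begin{cor}\label{cor:single}
For each $\gamma\in\widehat P(M)$ there is $w\in[\hN,\hN]$ with $w^{(0)}=\gamma$ and $w^{(j)}=1$ for all $j\ne0$.
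\end{cor}

\begin{proof}
Let $N_j$ be the kernel of $w\mapsto w^{(j)}$. The group $[\cdots[[N_1,N_2],N_3],\dots,N_{n-1}]$ lies in every $N_j$ with $j\neq0$. The image of each $N_j$ in $\hp(M,x_0)$ contains the perfect group $\widehat P(M)$. So does the image of their iterated commutator.
\end{proof}

\section{Twists}\label{sec:twists}

\subsection{Preliminaries}

Our surfaces are compact, connected and oriented, with non-empty boundary. We regard them as disks with thin bands attached. Once the tangent bundle of $\Sigma$ is trivialized, an embedding $\Sigma\subset Y$ induces a homomorphism $\pi_1(\Sigma)\to\hp(Y)$, its \textit{framed class}. Every homomorphism is induced by an embedding.

Two embeddings with the same framed class differ by isotopies and crossing changes between bands. To see this, homotope the cores of the bands in general position, and note that a crossing change at a kink adds two full twists to a band. The bands may be treated one at a time. A crossing change takes place in a thin ball around an arc joining two bands, which we call its \textit{guiding arc}. Up to isotopy, the result is unaffected by an isotopy of this arc and its ball.

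\begin{definition}
Let $r\ge3$. A \textit{twist of order $r$} in $Y$ is a pair $T=(\Sigma,\psi)$ as follows. The surface $\Sigma\subset Y$ has $r$ \textit{marked} boundary circles $c_1,\dots,c_r$, and at least one other boundary circle. The diffeomorphism $\psi$ of $\Sigma$ is the identity near $\partial\Sigma$. For each $i$, it becomes isotopic to the identity, relative to the boundary, when a disk $D_i$ is attached abstractly along $c_i$. We write $Y_T$ for the result of cutting $Y$ along $\Sigma$ and regluing by $\psi$.
\end{definition}

We use trivializations which extend over all the $D_i$. We choose the bands so that each marked circle runs once over a band of its own and over no other band. A twist is \textit{capped} if $\Sigma$ extends to an embedding of some $\Sigma\cup D_i$ in $Y$; in that case $Y_T\cong Y$. It is \textit{perfect} if $\pi_1(\Sigma)$ maps into $P(Y)$. If $Y$ is spin, the twist is \textit{even} if all its marked circles are. Our convention makes the boundary of an embedded disk even.

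\begin{lem}\label{lem:preserve}
The complement of $\Sigma$ identifies the first homology groups of $Y$ and $Y_T$, and also their spin structures. If $T$ is perfect, then a loop in $Y-\Sigma$ lies in $P(Y)$ if and only if it lies in $P(Y_T)$.
\end{lem}

\begin{proof}
We recover $Y$ from the complement of $\Sigma\times I$ by attaching a $2$-handle along $\partial(\alpha\times I)$ for the cocore $\alpha$ of each band, and then a $3$-handle. For $Y_T$, one copy of $\alpha$ is replaced by $\psi(\alpha)$. There are two marked circles $c_i,c_j$ which $\alpha$ does not meet. The loop $\psi(\alpha)\alpha^{-1}$, framed by the tangents of the two arcs, becomes trivial when either $D_i$ or $D_j$ is attached. Since $c_i$ and $c_j$ are independent in $H_1(\Sigma)$, this framed loop is null-homologous. This proves the first claim.

Suppose that $T$ is perfect, and let $\widetilde Y$ be the cover with group $P(Y)$. Twisting $\widetilde Y$ along all lifts of $T$ gives a regular cover of $Y_T$. By the argument just given its first homology is zero, so its group lies in $P(Y_T)$. This proves one implication. For the other, use the inverse twist $(\Sigma,\psi^{-1})$ on a parallel copy of $\Sigma$ in $Y_T$.
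\end{proof}

For spin manifolds, write $Y\approx_rY'$ if they are related by a sequence of even twists of order at least $r$. Write $Y\approx_r^PY'$ if the twists are also perfect. By Lemma \ref{lem:preserve} these are equivalence relations, and they coincide for homology spheres. By general position, the twists in such a sequence may be taken to be a disjoint family in $Y$.

\begin{lem}\label{lem:cross}
Let $T$ and $T'$ be disjoint even twists of orders $r$ and $r'$. A crossing change between a band of $T$ and a band of $T'$ alters $Y_{T\cup T'}$ by an even twist of order at least $r+r'-2$. This twist is perfect if $T$ and $T'$ are.
\end{lem}

\begin{proof}
At the moment of crossing, let the bands overlap in a square. We may turn one of them over locally so that the orientations agree. The union of the two surfaces is then an embedded surface $F$. The positions before and after the crossing are obtained by pushing the surface of $T'$ to the two sides of $F$. So the two manifolds are obtained by regluing along $F$ by $\psi\psi'$ and by $\psi'\psi$. They differ by a regluing along a parallel copy of $F$, by a commutator of $\psi^{\pm1}$ and $\psi'^{\pm1}$.

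The square meets at most one marked circle of each twist. The others are boundary circles of $F$. Capping any of them kills $\psi$ or $\psi'$, and hence the commutator. Lemma \ref{lem:preserve} gives the remaining assertions.
\end{proof}

In particular, suppose that the members of a disjoint family of even twists of order at least $r$ are moved by independent isotopies to a new disjoint position. Then the resulting manifold changes only by $\approx_{r+1}$, or by $\approx^P_{r+1}$ if the twists are perfect.

\subsection{Twists and $Y_k$-equivalence}\label{sec:Yk}

Let $S$ be a surface with one boundary circle, and let $\mathcal I=\mathcal I_1\supset\mathcal I_2\supset\cdots$ be the lower central series of its Torelli group. The relation of \textit{$Y_k$-equivalence} is generated by regluings along embedded surfaces $S$ by elements of $\mathcal I_k$. We use the following facts from \cite{Mat,Gou,Hab,MM}; see \cite{Mas} for a survey.
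\begin{itemize}
\item[(Y1)] All homology spheres are $Y_1$-equivalent. Two of them are $Y_2$-equivalent if and only if they have the same Rokhlin invariant.
\item[(Y2)] The $Y_k$-classes of homology spheres form a group under connected sum.
\item[(Y3)] The mapping cylinder of an element of $\mathcal I$ is obtained from $S\times I$ by a sequence of Borromean surgeries.
\end{itemize}

A Borromean surgery is a twist of the following kind. Regard a four-holed sphere $\Sigma$ as the union of collars of two boundary circles $a,b$ and two bands $\alpha,\alpha'$ joining these collars. The collars and $\alpha$ form a pair of pants. Let $t_\alpha$ be the Dehn twist along its third boundary circle, multiplied by the inverse twists along $a$ and $b$. Then $(\Sigma,t_{\alpha'}t_\alpha^{-1})$ is a \textit{Borromean twist}. Capping any boundary circle kills this map, so any three circles may be marked.

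The map $t_{\alpha'}t_\alpha^{-1}$ is the Borromean pure braid, the commutator of the Dehn twists along two curves which meet twice. By the lantern relation it can be written in the same form starting from any two of the four boundary circles. To compare with other descriptions of Borromean surgery, note that in all of them the old and new handlebodies form a genus three Heegaard splitting of the $3$-torus, which is unique \cite{FH}.

\begin{lem}\label{lem:borr}
If $T$ is a Borromean twist in a spin manifold $Y$, then $Y_T\approx_3Y\# W$ for some homology sphere $W$.
\end{lem}

\begin{proof}
The spin structure induces a quadratic form on $H_1(\Sigma;\Z_2)$, whose value on a boundary circle is its parity. As $\Sigma$ is planar this form is linear, so the number of odd circles is even.

Suppose first that some circle is even. We may take $a$ and $b$ to be even. If the other two circles are odd, we use a version of the slide move of \cite{GGP}. Perform $t_\alpha^{-1}$ and $t_{\alpha'}$ at different levels of $\Sigma\times I$, and slide the end of $\alpha'$ once around $b$ within its level. This does not change $Y_T$. The collars and bands now form a new embedded four-holed sphere, in which $\alpha'$ passes once over $\alpha$. Each of its two remaining circles has acquired a copy of $b$ and one self-crossing, so it has become even. Thus $Y_T\approx_3Y$.

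Suppose now that all four circles are odd. Let $\alpha''$ be any further band joining the collars, compatibly with their orientations. Then
$$t_{\alpha'}t_\alpha^{-1}=(t_{\alpha'}t_{\alpha''}^{-1})(t_{\alpha''}t_\alpha^{-1}).$$
After adding a full twist to $\alpha''$ if necessary, the first factor is a Borromean twist with an even circle. So, up to $\approx_3$, we may replace either band by any prescribed band, possibly with a full twist added.

We use this three times, stopping if an even circle appears. First make $\alpha'$ parallel to $\alpha$. The circle $c$ running between these bands then lies in a ball disjoint from $b$. Next describe the twist using the circles $b$ and $c$. Replace its bands by parallel bands which follow an arc from $c$ to $b$ crossing the boundary of the ball once. Then $c$ and the circle $a'$ between the new bands lie in a common ball. Finally describe the twist using $c$ and $a'$, and replace its bands by bands inside this ball. A twist inside a ball adds a homology sphere as a connected summand.
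\end{proof}

\begin{prop}\label{prop:Yk}
Let $k\ge2$, and let $Y$ be a closed spin manifold. If $Y'$ is $Y_k$-equivalent to $Y$, then $Y'\approx_{k+2}Y$ for some spin structure on $Y'$.
\end{prop}

\begin{proof}
Let $S\subset Y$ have one boundary circle. Give the mapping cylinder $C_h$ of each $h\in\mathcal I$ the spin structure extending that of $S$. Working relative to the boundary, let $E_r$ be the set of $h$ with $C_h\approx_rS\times I$. Stacking cylinders shows that $E_r$ is a subgroup. It suffices to prove that $\mathcal I_k\subset E_{k+2}$.

By (Y3) and Lemma \ref{lem:borr}, each $C_h$ is obtained from $S\times I$ by summing with a homology sphere at a small ball and then performing disjoint even twists. If $h\in E_r$, no summand is needed and the twists have order at least $r$. Stack $C_h$ on $C_{h'}$, and slide the upper ball and bands down past the lower ones. In general position the only collisions are crossings of bands. Lemma \ref{lem:cross} gives $C_{hh'}\approx_4C_{h'h}$ in all cases, and $C_{hh'}\approx_{r+1}C_{h'h}$ if $h\in E_r$. Hence $[\mathcal I,\mathcal I]\subset E_4$ and $[E_r,\mathcal I]\subset E_{r+1}$.
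\end{proof}

\section{Proof of the realization theorem}\label{sec:proof}

Let $(L,\rho)$ have admissible type, with cover $f:M\to S^3$. Suppose that $T=(\Sigma,\psi)$ is a twist in $X$ and that $\rho$ is trivial on $\pi_1(\Sigma)$. Then $T$ has $n$ disjoint lifts $T^{(i)}$. If $T$ is capped in $S^3$, by a disk which may meet $L$, then twisting gives a new colored link in $S^3$. It has the same group and the same type, and its cover is $M$ twisted along all the $T^{(i)}$. The same holds for several twists whose capped surfaces are disjoint.

An arc in $X$ gives a bijection between the fibers over its ends, which we call its \textit{monodromy}. An arc in general position in $M$ projects to an embedded arc in $X$.

\begin{lem}\label{lem:arcs}
\textup{(1)} By an isotopy of an arc in $S^3$, we may compose its monodromy with any element of $G$.

\textup{(2)} By an isotopy of an arc in $M$, we may compose the monodromy of its projection with any element of the stabilizer of its terminal point.

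These isotopies fix the ends, and may be chosen to avoid a given graph in $S^3$ and its preimage.
\end{lem}

\begin{proof}
Pushing a finger of the arc across $L$ inserts a meridian, and the colors generate $G$. Pushing a finger in $M$ across $f^{-1}(L)$ inserts into the projection a power of a meridian which fixes the sheet of the arc. All such powers can be obtained, so (2) follows from (A1). By general position the fingers miss any graph.
\end{proof}

\subsection{Twists of large order}

\begin{prop}\label{prop:exact}
Let $M'$ be obtained from $M$ by a disjoint family of twists of order at least $n-1$. Suppose that the framed classes of their marked circles lie in all the groups $K_{ij}$ of Lemma \ref{lem:pairs}. Then $M'$ is a cover of the same type as $M$.
\end{prop}

The groups $K_{ij}$ are normal, so the hypothesis does not depend on base points.

\begin{proof}
In each twist, give $n-1$ of the marked circles the labels $1,\dots,n-1$. Join the surfaces by bands between unmarked circles. This gives one surface $\Sigma\subset M$ and one map $\psi$, which is killed by capping all the circles with any one label. Let $\hS$ be the abstract surface obtained by capping all the labeled circles.

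\textit{Cancelling the unwanted lifts.} For each $j\ne0$ there is a color $g_j$ which fixes $j$ and moves $0$. Indeed, every point is fixed by the same number of colors. If each color fixing $j$ fixed $0$, these two points would be fixed by the same colors. By primitivity this would hold for all pairs of points, contrary to (A3) and the fact that no color is trivial.

Embed $\hS$ in a small ball in $X$ around $x$. From each cap $D$ with label $j$, push out a finger along a path to $L$ and across it. Choose the path so that $D$ meets $L$ in two points $q,q'$ with monodromies $g_j$ and $g_j^{-1}$. The monodromy on $\Sigma$ is trivial. Since $g_j$ fixes $j$, the cap $D$ lifts to a disk attached to $\Sigma^{(j)}$.

For each $j\neq0$, the surface $\Sigma^{(j)}$ together with these disks is a subsurface of $f^{-1}(\hS)$ on which $\psi$ is trivial. These subsurfaces are disjoint from each other and from $\Sigma^{(0)}$. Also $\psi$ is trivial on $\hS$. So regluing along $\Sigma$ gives a colored link in $S^3$ whose cover is $M$ reglued along $\Sigma^{(0)}$ alone. This remains true for every embedding of $\hS$ which meets $L$ at the same points of $\hS$, with the same monodromy. We must find one for which $\Sigma^{(0)}$ is isotopic to the given surface.

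\textit{Adjusting the framed class.} The surface $\hS$ is a thin neighborhood of a graph $\Theta$. This graph consists of loops at $x$ lying in $\Sigma$ and, for each cap, an edge from $x$ to $q$ and an edge $\beta$ in the cap from $q$ to $q'$. Since $g_j$ moves $0$, the circle of $\Sigma^{(0)}$ over $\partial D$ is parallel in $f^{-1}(D)$ to a circle made of two lifts of $\beta$. Let $\Theta_0$ be the union of these circles and the lifts, starting at $x_0$, of the other edges. Then $\Sigma^{(0)}$ is isotopic to a thin neighborhood of $\Theta_0$ in $f^{-1}(\hS)$. Note that $\Theta_0$ contains at most two lifts of each edge of $\Theta$.

We may reroute any band of $\hS$ by inserting a framed loop from $\hN$, without changing the monodromy. By Lemma \ref{lem:pairs}, this lets us give arbitrary framed classes to the lifts of the loops at $x$. The labeled circles start out with trivial framed class. When we reroute $\beta$, we may insert a trivial class into one of its two lifts and any element of the appropriate group $K_{il}$ into the other. By the hypothesis, we can thus give $\Sigma^{(0)}$ the required framed class.

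\textit{Adjusting the isotopy class.} It remains to make a prescribed crossing change in the neighborhood of $\Theta_0$. Put its guiding arc $\widetilde\delta$ in general position, and let $\delta$ be the projection. Make the corresponding crossing change of $\hS$ along $\delta$. Each lift of $\delta$ with both ends on $\Theta_0$ causes a crossing change of $\Theta_0$. The other lifts cause only isotopies of $\Theta_0$.

Besides $\widetilde\delta$, at most one lift has both ends on $\Theta_0$. Suppose there is one, ending at $y'$, and let $y$ be the terminal point of $\widetilde\delta$. The stabilizer of $y$ does not fix $y'$. By Lemma \ref{lem:arcs}(2) we may first isotope $\widetilde\delta$ so that the second lift ends at a point of the fiber other than $y$ and $y'$. That point is not on $\Theta_0$. Now only the prescribed crossing change occurs.
\end{proof}

\subsection{Raising the order}

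Fix a spin structure on $M$. Let $h_1,\dots,h_d\in G$ have $0$ as their only common fixed point, where $d\ge2$.

\begin{prop}\label{prop:raise}
Let $r\ge2d-1$. If $M'\approx^P_rM$, then $M'\approx^P_{r+1}M''$ for some cover $M''$ of the same type as $M$.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the abelian group generated by the isotopy classes of even perfect twists of order at least $r$ in $M$, with two kinds of relations: capped twists are zero, and $(\Sigma,\psi^{-1})=-(\Sigma,\psi)$. By Lemma \ref{lem:cross}, two disjoint families with the same sum in $\mathcal T$ give manifolds related by $\approx^P_{r+1}$.

Call a twist $T$ of order at least $r$ in $X$ \textit{suitable} if its monodromy is trivial, all its lifts are even and perfect, and its first marked circle is trivial in $\hp(S^3)=\Z_2$. Crossing changes in $X$ preserve these conditions. Let $\mathcal R\subset\mathcal T$ be generated by the sums $\sum_iT^{(i)}$ for suitable $T$. We will show that every element of $\mathcal R$ is realized by a cover, and then that $\mathcal R=\mathcal T$.

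The monodromy of a guiding arc for a suitable twist $T$ is an element $g\in G$: its lifts join $T^{(i)}$ to $T^{(g(i))}$. If $g$ moves $i$, the crossing change does not alter the isotopy class of $T^{(i)}$.

\textit{Elements of $\mathcal R$ are realized.} A suitable twist can be made capped in $S^3$ by crossing changes. By Lemma \ref{lem:arcs}(1), we may give every guiding arc a monodromy without fixed points. Then the isotopy class of each lift is unchanged. Given several such twists, we make their capped surfaces disjoint by isotopies preserving $L$. This is possible because they are thin neighborhoods of graphs meeting $L$ in finitely many points. Twisting along all of them gives a cover of the same type. It is obtained from $M$ by a family representing the given element of $\mathcal R$.

\textit{Every twist is a lift.} Let $U$ be a generator of $\mathcal T$. Choose a basis of the fundamental group of its surface which includes the marked circles. The framed class of each basis element lies in $\widehat P(M)$ or in $z\widehat P(M)$, and for marked circles it lies in $\widehat P(M)$. Apply Corollary \ref{cor:single} to these classes, multiplying by $z$ where needed. We obtain a suitable twist $T$ such that $T^{(0)}$ has the framed class of $U$, while the marked circles of all other lifts have trivial framed class. Any crossing change of $T^{(0)}$ is obtained by projecting its guiding arc. So we may assume that $T^{(0)}$ is isotopic to $U$.

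\textit{Differences of degree $d$ lie in $\mathcal R$.} Suppose $U$ is equipped with $s$ disjoint crossing changes. For $J\subset\{1,\dots,s\}$, let $U_J$ be the result of making those in $J$. We call $\sum_J(-1)^{|J|}U_J$ a \textit{difference of degree $s$} of $U$. Take $s=d$, and write $U=T^{(0)}$ as above. The projections of the guiding arcs have monodromy in $G_0$. By Lemma \ref{lem:arcs}(2), we may arrange that their monodromies are $h_1,\dots,h_d$. In the element
$$\sum_J(-1)^{|J|}\sum_i(T_J)^{(i)}\in\mathcal R,$$
the terms with a given $i\ne0$ cancel in pairs, because one of $h_1,\dots,h_d$ moves $i$. What remains is the given difference.

\textit{Twists with trivial marked circles lie in $\mathcal R$.} Consider generators $U$ all of whose marked circles have trivial framed class. We show by downward induction on $s\le d$ that their differences of degree $s$ lie in $\mathcal R$. The case $s=d$ has just been done.

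If $s<d$, the crossing changes involve at most $2d-2<r$ bands. So they miss the band of some marked circle. Confine them to $s$ small balls. Move this band by isotopies and crossing changes, avoiding the balls, until its circle bounds a small cap disjoint from the balls. Each crossing change alters the difference by a difference of degree $s+1$. At the end all $2^s$ terms are capped, and hence zero. This completes the induction, and the case $s=0$ says that $U\in\mathcal R$.

Finally, for an arbitrary generator $U=T^{(0)}$ as above,
$$U=\sum_iT^{(i)}-\sum_{i\ne0}T^{(i)}\in\mathcal R.\qedhere$$
\end{proof}

\begin{cor}\label{cor:closed}
If $M'\approx^P_{2d-1}M$, then $M'$ is a cover of the same type as $M$.
\end{cor}

\begin{proof}
Admissibility depends only on the type, so Proposition \ref{prop:raise} may be applied repeatedly. We reach a cover $M''$ with $M'\approx^P_rM''$ and $r\ge n-1$. The marked circles of an even perfect twist in $M''$ lie in $\widehat P(M'')$, and hence in the commutator subgroup of $\hp(M'')$. Lemma \ref{lem:pairs} and Proposition \ref{prop:exact} now apply.
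\end{proof}

\subsection{The Rokhlin invariant}

For a matrix over $\Z[G]$, let $*$ denote transposition combined with $g\mapsto g^{-1}$.

\begin{lem}\label{lem:matrix}
There is an $m\times m$ matrix $A=A_0+A_0^*$ over $\Z[G]$ with the following properties. Its augmentation is unimodular of signature $0$. The integer matrix by which it acts on $\Z[\Omega]^m$ is unimodular of signature congruent to $8$ modulo $16$.
\end{lem}

\begin{proof}
Suppose that $n$ is even. Let $H$ be the sum of four hyperbolic planes. The form $E_8$ is isometric to $H$ over the $\ell$-adic integers for every prime $\ell$. The isometries may be given determinant $1$, since $H$ has an automorphism of determinant $-1$. As $SL_8(\Z)\to SL_8(\Z/2|G|)$ is onto, $E_8$ has a matrix $E$ congruent to $H$ modulo $2|G|$. Put
$$A=H+(E-H)\Big(1-\frac1{|G|}\sum_{g\in G}g\Big).$$
This has the form $A_0+A_0^*$ with $A_0$ integral, and its augmentation is $H$. On $\Q[\Omega]^8$ it acts as one copy of $H$ and $n-1$ copies of $E$. So its determinant there is $1$ and its signature is $8(n-1)$.

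Suppose that $n$ is odd. An element of $G$ without fixed points has an odd number of cycles of odd length. Square it repeatedly until we reach an element $g$ of odd order. The cycles of odd length keep their lengths, and each other cycle splits into an even number of equal cycles. So some length $e>1$ occurs an odd number of times among the cycles of $g$. Take the largest such $e$, and a character $\chi$ of $\langle g\rangle$ of order $e$. The multiplicity $\nu$ of $\chi$ in $\CC[\Omega]$ is the number of cycles of length divisible by $e$, which is odd.

For a cyclic group $C$ of odd order, the image of the multisignature on $L^s_0(\Z[C])$ consists of the elements $4(\xi+\overline\xi)$, where $\xi$ is a virtual character \cite[\S13A]{Wall}. Hence there is an invertible matrix $A=A_0+A_0^*$ over $\Z[\langle g\rangle]$ which has signature $4$ at $\chi$ and at $\overline\chi$, and signature $0$ at every other character. Its signature on $\Z[\Omega]^m$ is $8\nu$.
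\end{proof}

\begin{prop}\label{prop:rokhlin}
If $M$ is a homology sphere, then some homology sphere with the other Rokhlin invariant is a cover of the same type.
\end{prop}

\begin{proof}
Start with a $0$-framed unlink of $m$ components in a small ball in $X$. Its preimage in $M$ has linking matrix zero. Let $e_{ab}$ denote the matrix units. A crossing change between components $a$ and $b$, along an arc with monodromy $g$, changes this linking matrix by $\pm(ge_{ab}+g^{-1}e_{ba})$, acting on $\Z[\Omega]^m$. This includes the case $a=b$, with the framing carried along. So we can realize the matrix $A$ of Lemma \ref{lem:matrix} upstairs, and its augmentation downstairs.

The components lie in $\ker\rho$. Surgery on them gives a colored link in a homology sphere $W$, whose cover is a homology sphere $M_1$. Both linking matrices are even, so their signatures determine the changes in the Rokhlin invariants. Thus $W$ has Rokhlin invariant zero, while $M_1$ and $M$ have different Rokhlin invariants.

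By (Y1), we can turn $W$ into $S^3$ by regluing along surfaces by elements of $\mathcal I_2$. As in Lemma \ref{lem:arcs}(1), we may isotope their bands across the link until the monodromy on each surface is trivial. The regluings then lift. We obtain a colored link in $S^3$ whose cover is $Y_2$-equivalent to $M_1$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) If $d\ge3$, Proposition \ref{prop:Yk} gives $M'\approx_{2d-1}M$. If $d=2$, Proposition \ref{prop:rokhlin} lets us assume that $M$ and $M'$ have the same Rokhlin invariant. Then (Y1) and Proposition \ref{prop:Yk} give the same conclusion. Every twist in a homology sphere is perfect, so Corollary \ref{cor:closed} applies.

(b) By Proposition \ref{prop:Yk}, $W\approx_{2d}S^3$. A twist in a homology sphere summand is perfect. Hence $M\# W\approx^P_{2d}M$, and Corollary \ref{cor:closed} applies again.

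(c) Give $M$ the spin structure of Lemma \ref{lem:pairs}. By Proposition \ref{prop:Yk}, $M'$ is obtained from $M$ by a disjoint family of even twists of order at least $k+2\ge n-1$. Now use Proposition \ref{prop:exact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By Lemma \ref{lem:auto}, (i) implies (ii), and (ii) implies that the type is admissible. Then (iii) follows from part (a) of the Main Theorem and (Y1). Clearly (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Take a trivial link with one component for each non-identity element of $G$ which has a fixed point, colored by that element. These elements generate $G$, and the type is admissible. The link is the double of a trivial tangle, whose cover is a handlebody. So the cover of the link is a connected sum of $b$ copies of $S^1\times S^2$, for some $b$. By (Y2), there is $W'$ such that $W\# W'$ is $Y_{2d-2}$-equivalent to $S^3$. If $d=2$, then $S^3$ or the Poincar\'e sphere will do, by (Y1). Apply part (b).
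\end{proof}

\subsection{Examples}

\begin{ex}[Polynomials]\label{ex:poly}
Let $F$ be an indecomposable complex polynomial of degree $n$ with $s\ge2$ finite critical values. Its monodromy group $G$ is primitive, non-cyclic, and contains an $n$-cycle. By the theorems of Burnside and Schur, $G$ is doubly transitive or is a Frobenius group of prime degree. So we may take $d=2$.

The preimage of a large disk $\Delta$ is a disk. Doubling the map $F^{-1}(\Delta)\times I\to\Delta\times I$ gives a cover $S^3\to S^3$ branched along a trivial link of $s$ components. Since $F'$ has only $n-1$ zeros, some color has a fixed point. By Corollary \ref{cor:all}, every homology sphere is a cover with group $G$, branched along a link of $s$ components with the same local degrees as $F$. The groups which occur include $PSL_2(11)$, $PSL_5(2)$, $M_{11}$ and $M_{23}$ \cite{Mul}.
\end{ex}

\begin{ex}[Covers branched along knots]
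Let $S_m$, with $m\ge5$, act on unordered pairs. This action is primitive, and $(1\,2)(3\cdots m)$ fixes exactly one pair. For $(u,v)\in\CC^2$ there is a unique $(a,b)$ such that $t^2+ut+v$ divides $t^m+at+b$. The map $(u,v)\mapsto(a,b)$ is finite and weighted homogeneous, so it induces a cover $S^3\to S^3$. Its sheets are the pairs of roots of $t^m+at+b$. It is branched along the link of the discriminant, which is the $(m,m-1)$-torus knot, and the colors are the transpositions. Hence every homology sphere is a cover of degree $\binom m2$ with group $S_m$, branched along a knot.

In the setting of \cite{Mos,LW,KM}, the irregular dihedral cover of the $(p,2)$-torus knot is $S^3$. So Corollary \ref{cor:all} also applies to $p$-colored knots, for every odd prime $p$.
\end{ex}

\begin{ex}[A homological obstruction]\label{ex:A4}
No homology sphere is the cover of a link colored by $A_4$, acting on four points. By Lemma \ref{lem:auto}, the colors would be $3$-cycles. Each $3$-cycle has a unique lift of order three to the double cover $SL_2(\Z_3)$ of $A_4$. These lifts satisfy the Wirtinger relations, so $\rho$ lifts to $SL_2(\Z_3)$. The lift is onto because the extension does not split. It maps $\Pi_0$ onto a cyclic group of order six, and $B_0$ into the subgroup of order three. Thus $\pi_1(M)$ maps onto $\Z_2$.
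\end{ex}

\begin{thebibliography}{Mos2}

\bibitem[BLS]{BLS} T. Burness, M. Liebeck and A. Shalev, \textit{Generation and random generation: from simple groups to maximal subgroups}, Adv. Math. 248 (2013).

\bibitem[CM]{CM} V. Chumillas and J. M. Montesinos, \textit{The homology of cyclic and irregular dihedral coverings branched over homology spheres}, Math. Ann. 280 (1988).

\bibitem[FH]{FH} C. Frohman and J. Hass, \textit{Unstable minimal surfaces and Heegaard splittings}, Invent. Math. 95 (1989).

\bibitem[GGP]{GGP} S. Garoufalidis, M. Goussarov and M. Polyak, \textit{Calculus of clovers and finite type invariants of 3-manifolds}, Geom. Topol. 5 (2001).

\bibitem[GK]{GK} S. Garoufalidis and A. Kricker, \textit{Finite type invariants of cyclic branched covers}, Topology 43 (2004).

\bibitem[Gou]{Gou} M. Goussarov, \textit{Finite type invariants and $n$-equivalence of 3-manifolds}, C. R. Acad. Sci. Paris 329 (1999).

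\bibitem[GT]{GT} R. Guralnick and J. Thompson, \textit{Finite groups of genus zero}, J. Algebra 131 (1990).

\bibitem[Hab]{Hab} K. Habiro, \textit{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000).

\bibitem[Hil]{Hil} H. Hilden, \textit{Every closed orientable 3-manifold is a 3-fold branched covering space of $S^3$}, Bull. Amer. Math. Soc. 80 (1974).

\bibitem[Hir]{Hir} U. Hirsch, \textit{\"Uber offene Abbildungen auf die 3-Sph\"are}, Math. Z. 140 (1974).

\bibitem[KM]{KM} A. Kricker and D. Moskovich, \textit{Surgery presentations of coloured knots and of their covering links}, Algebr. Geom. Topol. 9 (2009).

\bibitem[LW]{LW} R. Litherland and S. Wallace, \textit{Surgery description of colored knots}, Algebr. Geom. Topol. 8 (2008).

\bibitem[Mas]{Mas} G. Massuyeau, \textit{Surgery equivalence relations for 3-manifolds}, arXiv:2301.12428.

\bibitem[MM]{MM} G. Massuyeau and J.-B. Meilhan, \textit{Characterization of $Y_2$-equivalence for homology cylinders}, J. Knot Theory Ramifications 12 (2003).

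\bibitem[Mat]{Mat} S. Matveev, \textit{Generalized surgery of three-dimensional manifolds and representations of homology spheres}, Math. Notes 42 (1987).

\bibitem[Mon]{Mon} J. M. Montesinos, \textit{A representation of closed orientable 3-manifolds as 3-fold branched coverings of $S^3$}, Bull. Amer. Math. Soc. 80 (1974).

\bibitem[Mos]{Mos} D. Moskovich, \textit{Surgery untying of coloured knots}, Algebr. Geom. Topol. 6 (2006).

\bibitem[Mos2]{Mos2} D. Moskovich, \textit{Surgery presentations for knots coloured by metabelian groups}, arXiv:1101.0532.

\bibitem[Mul]{Mul} P. M\"uller, \textit{Primitive monodromy groups of polynomials}, Contemp. Math. 186 (1995).

\bibitem[My]{My} R. Myers, \textit{Homology 3-spheres which admit no PL involutions}, Pacific J. Math. 94 (1981).

\bibitem[Wall]{Wall} C. T. C. Wall, \textit{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

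\end{thebibliography}

\end{document}
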